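# Exact CP sum rules for the FCNC mediated $Z$ boson effect in $\Lambda_b\to\Lambda\,l^+l^-$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rare decay $\Lambda_b\to\Lambda(\to p\pi^-)\,l^+l^-$ in models with a tree level $Zbs$ coupling, leaving the form factors and the charm loop arbitrary. The CP asymmetries of the angular coefficients obey two linear sum rules. Their only short distance parameter is $r={\rm Im}\,C_9/{\rm Im}\,C_{10}$, which equals $-(1-4\sin^2\theta_W)$ for $Z$ exchange. The rules hold to all orders in QCD, for any lepton mass and in any $q^2$ bin, up to a $V_{ub}$ suppressed term that we bound. They therefore identify the lepton couplings of a new CP violating mediator without hadronic input. We prove that there are no other linear relations for an unpolarized $\Lambda_b$, that there are ten for a polarized one, and that binned $B\to K^*l^+l^-$ data cannot determine $r$ in this way. We also find the optimal constraint of the transverse coefficients on the weak phase, the sharp range of the rate, and the exact shift of the forward backward zero.

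## I. Introduction

Rare decays of $b$ hadrons are now measured precisely enough that their interpretation is often limited by theory. The flavor changing neutral current (FCNC) transition $b\to s\,l^+l^-$ is loop suppressed in the standard model (SM) and carries almost no weak phase, so it is sensitive to new sources of CP violation. Exclusive modes, however, depend on form factors and on nonlocal amplitudes such as the charm loop, whose strong phases are poorly known.

A simple source of new FCNC is a vector like down quark, which induces a tree level $Zbs$ coupling $U_{sb}$. Giri and Mohanta [1] studied its effect on $\Lambda_b\to\Lambda l^+l^-$, using QCD sum rule form factors, a resonance model and one value of the coupling. They found the muon rate enhanced by a factor 4.6 and the zero of the forward backward asymmetry shifted downwards. They also proposed the vanishing of the transverse $\Lambda$ polarization as a test of the model.

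Since then the form factors have been computed on the lattice [2], and the full angular distribution has been derived [3–5] and measured [6]. The model has been confronted with flavor data [7], and $B_s\to\mu^+\mu^-$ now fixes $|C_{10}|$ well [8]. If a CP violating effect appears, the question will be whether it comes from the $Z$, a $Z'$ or a leptoquark.

Existing approaches to this question need hadronic input. The forward backward CP asymmetry was proposed as a probe of $Z$ couplings in [9], and meson asymmetries were compared across models in [10]. The closest work to ours is that of Das et al. [11]. They computed the CP asymmetries of the baryon decay with lattice form factors and perturbative quark loops, and observed which of them respond to $C_9$ and which to $C_{10}$. At low recoil, form factors cancel in suitable meson asymmetries if one assumes the operator product expansion [12]. The best present values of the phases come from an LHCb fit to $B\to K^*\mu^+\mu^-$, with computed form factors and a dispersive model of the nonlocal amplitudes [13]. A fit with parametrized hadronic terms is given in [14].

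In this paper we show that the baryon decay needs no such input. Angular momentum conservation ties the $\Lambda$ spin to that of a transverse dilepton, and the weak decay of the $\Lambda$ analyzes this spin. The same hadronic quantity then multiplies ${\rm Im}\,C_9$ in one asymmetry and ${\rm Im}\,C_{10}$ in another, and it cancels between them. To our knowledge the resulting sum rules are new.

We borrow two ideas. Treating the vector amplitude as an arbitrary complex function is familiar from $B\to K^*l^+l^-$ [15]. Bounding a weak phase by CP averaged data goes back to Fleischer and Mannel [16]; see also the discussion of the maximum of $P_2$ in [17].

The paper is organized as follows. Section II gives the angular distribution. In Section III we include the $Z$ contribution and prove the results. Section IV contains numerical estimates and Section V our conclusion.

## II. Standard Model contribution

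The effective Hamiltonian is
$$
{\cal H}_{\rm eff}=\frac{G_F\alpha_e}{\sqrt2\pi}\lambda_t\Big[C_9(\bar s\gamma_\mu Lb)(\bar l\gamma^\mu l)+C_{10}(\bar s\gamma_\mu Lb)(\bar l\gamma^\mu\gamma_5l)\Big]+\dots, \tag{1}
$$
where $\lambda_q=V_{qb}V_{qs}^*$, $L=(1-\gamma_5)/2$, and the dots denote the dipole and four quark operators. We work to lowest order in QED and to all orders in QCD. We first neglect $\lambda_u$, so that the SM has no weak phase, and restore it in Section III.

Put $s=q^2$ and $\beta=\sqrt{1-4m_l^2/s}$, and take the $z$ axis along the $\Lambda$ momentum. Let $\sigma$ and $m$ be the spin projections of the $\Lambda$ and the dilepton. The $\Lambda_b$ has projection $\sigma+m=\pm\frac12$, which leaves four channels $i=(\sigma,m)$:
$$
+=(\tfrac12,-1),\qquad -=(-\tfrac12,+1),\qquad 0\pm=(\pm\tfrac12,0). \tag{2}
$$
The amplitudes multiplying the vector and axial lepton currents are
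$$
{\cal V}_i=C_9f_i+h_i,\qquad {\cal A}_i=C_{10}f_i. \tag{3}
$$
The $f_i(s)$ are form factors times kinematic factors, and are real by time reversal invariance. The complex $h_i(s)$ contain the dipole term and all nonlocal effects. These reach the leptons through a photon, so they do not enter ${\cal A}_i$. The channels $0\pm$ also have timelike axial amplitudes ${\cal A}_{t\pm}=C_{10}f_{t\pm}$. We assume nothing else about these functions.

Let $(\theta,\psi)$ be the direction of the $l^-$ in the dilepton frame, and let $d_{m\mu}=D^{1*}_{m\mu}(\psi,\theta,0)$. A lepton pair with helicity difference $\mu=\pm1$ has amplitude $({\cal V}_i+\mu\beta{\cal A}_i)\,d_{m_i\mu}$. The two states with $\mu=0$ have amplitudes $\sqrt{(1-\beta^2)/2}\,({\cal V}_id_{m_i0}\pm{\cal A}_{ti})$. Define the Hermitian matrices
$$
E_{ij}={\cal V}_i{\cal V}_j^*+{\cal A}_i{\cal A}_j^*,\qquad F_{ij}={\cal V}_i{\cal A}_j^*+{\cal A}_i{\cal V}_j^* .
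$$
Summing over lepton spins and using the unitarity of $d$ gives
$$
R_{ij}={\cal V}_i{\cal V}_j^*(1-\beta^2Q)+\beta^2{\cal A}_i{\cal A}_j^*(1-Q)+\beta F_{ij}J+(1-\beta^2){\cal A}_{ti}{\cal A}_{tj}^* . \tag{4}
$$
The matrices $1$, $Q_{mm'}=d_{m0}d^*_{m'0}$ and $J_{mm'}=\sum_\mu\mu\,d_{m\mu}d^*_{m'\mu}$ are evaluated at $(m_i,m_j)$. Their entries are

| $(m,m')$ | $(\pm1,\pm1)$ | $(0,0)$ | $(\pm1,0)$ | $(1,-1)$ |
|---|---|---|---|---|
| $Q$ | $\frac12\sin^2\theta$ | $\cos^2\theta$ | $\mp e^{\pm i\psi}\sin\theta\cos\theta/\sqrt2$ | $-\frac12e^{2i\psi}\sin^2\theta$ |
| $J$ | $\pm\cos\theta$ | $0$ | $e^{\pm i\psi}\sin\theta/\sqrt2$ | $0$ |

Let $\rho$ be the $\Lambda_b$ spin density matrix, $\hat p$ the proton direction in the $\Lambda$ frame, $\alpha$ the $\Lambda$ decay parameter and $\vec\tau$ the Pauli matrices. The decay distribution is
$$
W\propto\sum_{ij}\rho_{\sigma_i+m_i,\,\sigma_j+m_j}\;R_{ij}\;(1+\alpha\,\hat p\cdot\vec\tau)_{\sigma_j\sigma_i}. \tag{5}
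$$

For an unpolarized $\Lambda_b$, only the diagonal terms and the pairs $(-,0+)$ and $(0-,+)$ survive. With $\theta_\Lambda$ the proton polar angle and $\chi$ the angle between the decay planes,
$$
\begin{aligned}
W\propto{}&K_{1ss}\sin^2\theta+K_{1cc}\cos^2\theta+K_{1c}\cos\theta\\
&+(K_{2ss}\sin^2\theta+K_{2cc}\cos^2\theta+K_{2c}\cos\theta)\cos\theta_\Lambda\\
&+\big[(K_{3sc}\cos\theta+K_{3s})\sin\chi+(K_{4sc}\cos\theta+K_{4s})\cos\chi\big]\sin\theta\sin\theta_\Lambda .
\end{aligned} \tag{6}
$$
Write $K_x^\pm=\frac12(K_{1x}\pm K_{2x}/\alpha)$ for $x=ss,cc,c$. Then Eq. (4) gives
$$
\begin{aligned}
K_{cc}^\pm&=|{\cal V}_\pm|^2+\beta^2|{\cal A}_\pm|^2+(1-\beta^2)\big(|{\cal V}_{0\pm}|^2+|{\cal A}_{t\pm}|^2\big),\\
K_{ss}^\pm&=(1-\tfrac12\beta^2)|{\cal V}_\pm|^2+\tfrac12\beta^2|{\cal A}_\pm|^2+|{\cal V}_{0\pm}|^2+\beta^2|{\cal A}_{0\pm}|^2+(1-\beta^2)|{\cal A}_{t\pm}|^2,\\
K_c^\pm&=\mp\beta F_{\pm\pm},
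\end{aligned} \tag{7}
$$
and
$$
K_{4sc}+iK_{3sc}=\sqrt2\alpha\beta^2(E_{-,0+}-E_{0-,+}),\qquad
K_{4s}+iK_{3s}=\sqrt2\alpha\beta(F_{-,0+}+F_{0-,+}). \tag{8}
$$
For $\beta=1$ these reproduce Eqs. (3.29)–(3.32) of [3]. The correspondence is ${\cal V}_\pm+{\cal A}_\pm=(A^R_{\perp1}\pm A^R_{\parallel1})/\sqrt2$, and likewise for ${\cal V}-{\cal A}$ with $A^L$ and for the longitudinal amplitudes.

For the $\bar\Lambda_b$ we use the CP images of the angles, so that $\bar K$ follows from $K$ by conjugating the weak phases. Any CP violation in the $\Lambda$ decay is removed by dividing each coefficient by its own analyzing power. For any quantity $X$ we write
$$
\langle X\rangle=\tfrac12(X+\bar X),\qquad \Delta X=\tfrac12(X-\bar X).
$$

## III. Contribution from FCNC mediated $Z$ boson

Tree level $Z$ exchange adds to Eq. (1) the term [1]
$$
\frac{G_F}{\sqrt2}U_{sb}\,[\bar s\gamma^\mu(1-\gamma_5)b]\,[\bar l(C_V\gamma_\mu-C_A\gamma_\mu\gamma_5)l],
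$$
with $C_V=-\frac12+2\sin^2\theta_W$ and $C_A=-\frac12$. Hence
$$
C_{10}=C_{10}^{\rm SM}+z,\qquad C_9=C_9^{\rm SM}-\epsilon z,\qquad z=\frac{\pi}{\alpha_e}\frac{U_{sb}}{\lambda_t},\qquad\epsilon=1-4\sin^2\theta_W. \tag{9}
$$
(The factors $C_V$ and $C_A$ are missing from the shifted coefficients printed in [1].)

We treat a wider class of models. We allow right handed quark currents, with coefficients $C'_{9,10}$ and real form factors $f_i'$, and assume only that
$$
{\rm Im}\,C_9=r\,{\rm Im}\,C_{10},\qquad {\rm Im}\,C_9'=r\,{\rm Im}\,C_{10}' . \tag{10}
$$
The real parts are arbitrary, as are real dipole and four quark coefficients. Equation (10) holds for any single neutral vector boson, and $r$ is then the ratio of its vector and axial lepton couplings:

- The $Z$ has $r=-\epsilon$.
- A $Z'$ or a leptoquark coupled to left handed leptons has $r=-1$.
- A purely vector lepton coupling is the limit $1/r\to0$.

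Viewed as column vectors, the amplitudes are
$$
{\cal V}=v+irb,\qquad {\cal A}=a+ib, \tag{11}
$$
where $a+ib=C_{10}f+C_{10}'f'$ with $a,b$ real, and $v$ is complex and arbitrary. CP conjugation is $b\to-b$. Multiplying out,
$$
\langle E\rangle=vv^\dagger+aa^T+(1+r^2)bb^T,\qquad \langle F\rangle=va^T+av^\dagger+2r\,bb^T, \tag{12}
$$
$$
\Delta({\cal V}{\cal V}^\dagger)=rD,\qquad\Delta({\cal A}{\cal A}^\dagger)=D',\qquad\Delta F=D+rD', \tag{13}
$$
where
$$
D=i(bv^\dagger-vb^T),\qquad D'=i(ba^T-ab^T)=i\,{\rm Im}(C_{10}'C_{10}^*)\,(f'f^T-ff'^T).
$$
The matrix $D'$ is imaginary, has zero diagonal, and vanishes for a left handed coupling.

**The sum rules.** Let $x=D_{\pm\pm}$ and $y=D_{0\pm,0\pm}$. No $|{\cal A}|^2$ term, timelike or not, has a CP odd part. Equations (7) and (13) therefore give
$$
\Delta K^\pm_{cc}=r\,[x+(1-\beta^2)y],\qquad
\Delta K^\pm_{ss}=r\,[(1-\tfrac12\beta^2)x+y],\qquad
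\Delta K_c^\pm=\mp\beta x. \tag{14}
$$
Eliminating $y$,
$$
\Delta K^\pm_{cc}-(1-\beta^2)\Delta K^\pm_{ss}=\tfrac12r\beta^2(3-\beta^2)\,x=\mp\tfrac12r\beta(3-\beta^2)\,\Delta K^\pm_c .
$$
The sum and the difference of these two equations are our main result:
$$
\boxed{\begin{aligned}
\Delta K_{1cc}-(1-\beta^2)\Delta K_{1ss}&=-\frac r\alpha\,\frac{\beta(3-\beta^2)}2\,\Delta K_{2c},\\[2pt]
\Delta K_{2cc}-(1-\beta^2)\Delta K_{2ss}&=-r\alpha\,\frac{\beta(3-\beta^2)}2\,\Delta K_{1c}.
\end{aligned}} \tag{15}
$$
These relations are linear and contain no unknown function of $s$. They can be integrated over any bin with any weight, including the charmonium region, with the factors of $\beta$ applied event by event. For light leptons the $Z$ model predicts
$$
\Delta K_{1cc}=\frac{1-4\sin^2\theta_W}{\alpha}\,\Delta K_{2c},\qquad
\Delta K_{2cc}=(1-4\sin^2\theta_W)\,\alpha\,\Delta K_{1c}, \tag{16}
$$
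whatever the size, phase and chirality of the $Zbs$ coupling.

Conversely, each rule measures $r$ in any bin where its asymmetries do not vanish. The strong phases decide how large the asymmetries are, through $x=2b_\pm{\rm Im}\,v_\pm$, but they do not affect the ratio. The same derivation applies to $\Xi_b\to\Xi\,l^+l^-$.

**There are no other linear relations.** Take a left handed coupling with ${\rm Re}\,C_{10}$, ${\rm Im}\,C_{10}$ and $r$ all nonzero, and fix $s$ above threshold. Suppose that linear forms $L_1,L_2$ satisfy $L_1(\langle K\rangle)+L_2(\Delta K)=0$ for all hadronic amplitudes.

First set all form factors to zero. Then $\Delta K=0$, and $\langle K\rangle$ is built from the matrices $vv^\dagger$, which span all Hermitian matrices. By Eqs. (7) and (8), the six coefficients of type $ss$, $cc$ and $sc$ are independent linear functions of $vv^\dagger$. Thus $L_1$ involves only the other four, which are independent functions of $F$.

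Next take the terms linear in $v$. With $M=vf^T$, they are
$$
\langle F\rangle\supset{\rm Re}\,C_{10}\,(M+M^\dagger),\qquad D=i\,{\rm Im}\,C_{10}\,(M^\dagger-M).
$$
The matrices $M$ span all complex matrices, so these two Hermitian matrices can be varied independently. Hence $L_1=0$, and $L_2$ annihilates the image of the map $D\mapsto\Delta K$.

This image has dimension eight. Equation (14) determines the four diagonal entries of $D$, and Eq. (8) determines the difference and the sum of the complex entries $D_{-,0+}$ and $D_{0-,+}$. There are ten coefficients $\Delta K$, so the space of relations has dimension two. It is spanned by Eq. (15).

In particular, the vanishing of the transverse $\Lambda$ polarization, which is the statement $K_{3s}=0$, is not an identity of the model. Its sensitivity to complex couplings was already noted in [18]. Equation (15) is the test that survives for arbitrary hadronic amplitudes.

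**Polarized $\Lambda_b$.** From here on we set $\beta=1$. As the orientation of the decay varies, $\rho$ and $1+\alpha\hat p\cdot\vec\tau$ in Eq. (5) each span the Hermitian $2\times2$ matrices. The four channels correspond one to one to the pairs $(\sigma+m,\sigma)$. Therefore every entry $R_{ij}=E_{ij}(1-Q)+F_{ij}J$ is separately observable.

No entry of $1-Q$ vanishes identically. Moreover $1-Q$ is even and $J$ is odd under reversal of the lepton direction. One thus measures all sixteen real components of $E$, and the ten components of $F$ for which $J\neq0$. These ten are the two transverse diagonal entries and the four complex transverse–longitudinal entries. On them, Eq. (13) gives
$$
\Delta E_{ij}-r\,\Delta F_{ij}=(1-r^2)\,D'_{ij}. \tag{17}
$$

For a left handed coupling these are ten sum rules. The preceding argument shows that there are no more, since 26 differences depend injectively on the 16 components of $D$. Six of the rules are real parts and hold also with right handed currents. The other four involve ${\rm Im}\,D_{ij}=b_i{\rm Re}\,v_j-b_j{\rm Re}\,v_i$, which is nonzero even without strong phases.

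**The meson decay has no analogue.** In $B\to K^*(\to K\pi)l^+l^-$ there are three channels, $0$, $\parallel$ and $\perp$, and Eqs. (11)–(13) still apply. The angular coefficients are linear combinations of [19]
$$
E_{00},\ E_{\parallel\parallel},\ E_{\perp\perp},\ {\rm Re}\,E_{0\parallel},\ {\rm Im}\,E_{0\perp},\ {\rm Im}\,E_{\parallel\perp}
\qquad\text{and}\qquad
{\rm Re}\,F_{0\perp},\ {\rm Im}\,F_{0\parallel},\ {\rm Re}\,F_{\parallel\perp}.
$$
No component occurs in both lists. The nine CP differences are therefore independent functions of $D$ when $r\ne0$, and there is no linear sum rule.

Nor can a nonlinear formula give $r$ from one bin. Consider again a left handed coupling with ${\rm Re}\,C_{10}$, ${\rm Im}\,C_{10}$ and $r$ nonzero. The binned data depend on
$$
G_v=\int vv^\dagger,\qquad M=\int vf^T,\qquad G_f=\int ff^T .
$$
Every triple with $G_f$ real and $\begin{pmatrix}G_v&M\\M^\dagger&G_f\end{pmatrix}$ positive definite can be realized. To do so, choose real functions $f$ with Gram matrix $G_f$, and put $v=MG_f^{-1}f+v_\perp$. Here $v_\perp$ is orthogonal to $f$ and has Gram matrix $G_v-MG_f^{-1}M^\dagger$.

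Start from such a triple and change $r$ to a nearby $r'$. By Eq. (12), we can keep $\langle E\rangle$ and $\langle F\rangle$ fixed by adjusting $G_v$ and $M+M^\dagger$. We keep the measured CP differences fixed by multiplying the six components of $D$ in the first list by $r/r'$. The changes are small, so the block matrix stays positive. The same binned data thus arise for a whole interval of $r$.

**The neglected weak phase.** The $\lambda_u$ terms add $iu$ to ${\cal V}$ and $-iu$ to its CP conjugate, for some complex function $u$. So do a complex dipole coefficient and the $Z$ induced four quark operators. In either transverse channel we then have
$$
\Delta E=2rb\,{\rm Im}\,v+2\,{\rm Im}(vu^*),\qquad \Delta F=2b\,{\rm Im}\,v-2a\,{\rm Im}\,u .
$$
Hence $\Delta E-r\Delta F=2\,{\rm Im}[(v-ra)u^*]$. Let $\|\cdot\|$ be the $L^2$ norm on the bin. The Cauchy–Schwarz inequality and $\|v\|^2+\|a\|^2\le\int\langle E\rangle$ give
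$$
\Big|\int(\Delta E-r\,\Delta F)\Big|\le2\sqrt{1+r^2}\;\|u\|\,\Big(\int\langle E\rangle\Big)^{1/2}. \tag{18}
$$
Some restriction on $u$ is unavoidable in any method, because an arbitrary $u$ can absorb ${\rm Im}\,C_9$.

**The weak phase.** We now take a left handed coupling and $u=0$, and write
$$
C_{10}=C_{10}^{\rm SM}\,k\,e^{i\phi},\qquad k>0,\qquad t=\tan^2\phi,\qquad 0<t<\infty .
$$
For one transverse channel, let $e$, $\ell$, $\Delta e$ and $\Delta\ell$ be the bin integrals of $\langle E_{\pm\pm}\rangle$, $\langle F_{\pm\pm}\rangle$, $\Delta E_{\pm\pm}$ and $\Delta F_{\pm\pm}$. They are measured through $E_{\pm\pm}=K^\pm_{cc}$ and $F_{\pm\pm}=\mp K_c^\pm$.

*These four numbers can be reproduced by some choice of hadronic amplitudes if and only if*
$$
e\ge0,\qquad \Delta e=r\,\Delta\ell,\qquad
(e+rt\,\ell)^2\ge(1+t)(1+r^2t)\Big(\ell^2+\frac{(\Delta\ell)^2}{t}\Big). \tag{19}
$$

To prove this, put $g=C_{10}^{\rm SM}kf$, $c_\phi=\cos\phi$ and $s_\phi=\sin\phi$. Define $n=\int g^2$, $n_v=\int|v|^2$ and $w=\int gv$. The attainable values are exactly those with $n,n_v\ge0$ and $|w|^2\le n\,n_v$. Equations (12) and (13) become
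$$
e=n_v+(1+r^2s_\phi^2)n,\qquad \ell=2c_\phi{\rm Re}\,w+2rs_\phi^2n,\qquad \Delta\ell=2s_\phi{\rm Im}\,w,\qquad\Delta e=r\Delta\ell .
$$
Eliminating $n_v$ and $w$ turns $|w|^2\le n\,n_v$ into
$$
4(c_\phi^2+r^2s_\phi^2)\,n^2-4c_\phi^2(e+rt\,\ell)\,n+\ell^2+(\Delta\ell)^2/t\le0. \tag{20}
$$
A solution requires a nonnegative discriminant, which is the last condition in Eq. (19). This proves necessity.

Conversely, assume Eq. (19). If $e+rt\ell$ were negative, we would have $\ell\neq0$ and $(e+rt\ell)^2\le r^2t^2\ell^2$, contradicting Eq. (19). The minimum of the quadratic (20) therefore lies at some $n\ge0$, and this $n$ satisfies Eq. (20). If $n>0$, then $n_v\ge|w|^2/n\ge0$. If $n=0$, then $w=0$ and $n_v=e\ge0$. This proves sufficiency.

The two transverse channels have independent hadronic amplitudes, so Eq. (19) exhausts the information in the eight transverse coefficients of a bin. After expansion its last condition reads
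$$
t\,\big[(1+r^2)\ell^2-2r\,e\,\ell+(\Delta e)^2\big]+\frac{(\Delta\ell)^2}{t}\le e^2-\ell^2-(\Delta e)^2-(\Delta\ell)^2 . \tag{21}
$$
When the bracket is positive, this confines $\tan^2\phi$ to an interval. A CP asymmetry gives its lower end, and the CP averages alone already give an upper bound.

For the $Z$ model, drop $\Delta\ell$ and use $-\ell\le|\ell|$. One finds $|\ell|\le p\,e$, where $p$ is the positive root of
$$
\tan^2\phi\;p\,\big[(1+\epsilon^2)p-2\epsilon\big]=1-p^2 . \tag{22}
$$
Adding the two channels gives, in every bin,
$$
|\langle K_{1c}\rangle|\le p\,\langle K_{1cc}\rangle,\qquad |\langle K_{2c}\rangle|\le\alpha\,p\,\langle K_{1cc}\rangle. \tag{23}
$$
For $\epsilon\to0$ one has $p=|\cos\phi|$. A large forward backward asymmetry therefore excludes a large weak phase, whatever the charm loop.

**The rate and the zero of the asymmetry.** Let $V=C_9^{\rm SM}f+h$ and $\zeta=z/C_{10}^{\rm SM}=ke^{i\phi}-1$. The CP averaged rate in a bin is proportional to
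$$
\|V\|^2-2\epsilon\,{\rm Re}\,z\int f^T{\rm Re}\,V+\big(\epsilon^2|z|^2+|C_{10}|^2\big)\|f\|^2 ,
$$
where the norms now include the sum over channels. Bound the cross term by the Cauchy–Schwarz inequality, which is saturated for real $V\propto f$. The ratio to the SM rate with the same hadronic amplitudes then lies between the eigenvalues of a $2\times2$ matrix:
$$
R_-\le\frac{\Gamma}{\Gamma_{\rm SM}}\le R_+,\qquad
R_\pm=\frac{\kappa+1}2\pm\sqrt{\frac{(\kappa-1)^2}4+\epsilon^2({\rm Re}\,\zeta)^2},\qquad \kappa=k^2+\epsilon^2|\zeta|^2 . \tag{24}
$$
Both limits are sharp.

For the asymmetry, Eq. (12) gives
$$
\langle F_{\pm\pm}\rangle=2\,{\rm Re}\,C_{10}\,f_\pm\big({\rm Re}\,V_\pm+\delta f_\pm\big),\qquad
\delta=-\epsilon\,C_{10}^{\rm SM}\Big(\frac{k}{\cos\phi}-1\Big). \tag{25}
$$
The zeros of $\langle K_{1c}\rangle$ and $\langle K_{2c}\rangle$ are therefore exactly those of the SM with $C_9$ replaced by $C_9+\delta$.

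## IV. Numerical Analysis

As in [1], we use $C_{10}^{\rm SM}=-4.26$, $\sin^2\theta_W=0.23$, $\alpha_e=1/128$ and $|\lambda_t|=0.041$, so that $\epsilon=0.08$. We take $\alpha=0.754$ [20].

For $15<s<20\ {\rm GeV}^2$, LHCb measured the CP averaged, rate normalized values [6]
$$
K_{1cc}=0.308\pm0.041,\qquad K_{1c}=-0.261\pm0.030,\qquad K_{2c}=0.329\pm0.056,
$$
where we have added the errors in quadrature. The standard deviation of a difference is at most the sum of the two standard deviations, whatever the correlation. For Gaussian errors, Eq. (23) thus gives at one sided 95% confidence
$$
p\ge\frac{0.261-1.645\times0.030}{0.308+1.645\times0.041},\qquad
p\ge\frac{0.329-1.645\times0.056}{0.754\,(0.308+1.645\times0.041)} .
$$
Table I shows the resulting limits from Eq. (22).

**Table I.** Limits on the phase of $C_{10}$, modulo $180^\circ$, without form factor or charm loop input.

| Observable | Lower limit on $p$ | Upper limit on $\lvert\phi\rvert$ |
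|---|---|---|
| $K_{1c}$ | 0.56 | $61^\circ$ |
| $K_{2c}$ | 0.83 | $37^\circ$ |

The second limit benefits from an upward fluctuation, since the central value of $K_{2c}$ lies outside the physical region [6]. Both limits are much weaker than the fit result ${\rm Im}\,C_{10}=-0.17\pm0.15$ of [13]. Their merit is that they use no hadronic model.

The measured ${\cal B}(B_s\to\mu^+\mu^-)=(3.25\pm0.29)\times10^{-9}$ [8] is $0.89\pm0.09$ times the SM value $(3.66\pm0.14)\times10^{-9}$ [21]. We allow two standard deviations. For an arbitrary phase, the lifetime and acceptance corrections [8, 22] add up to 25%. This gives $0.7<k^2<1.35$, and so $|\zeta|<2.17$. Equation (24) then yields
$$
\Gamma/\Gamma_{\rm SM}<1.46
$$
for any phase, any bin and any hadronic amplitudes.

For $|\phi|<37^\circ$, Eq. (25) gives $-0.06<\delta<0.16$. By comparison, the choice $|U_{sb}|=10^{-3}$ of [1] corresponds to $k^2\simeq11$ and $\delta\simeq0.8$. The rate and the zero can therefore move only modestly, which leaves the CP asymmetries as the characteristic signal of the model.

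We can compare the sum rules with the model calculation of [11]. For a benchmark with $r=-1$ and $|{\rm Im}\,C_{10}|=1.2$, that work reports high $s$ asymmetries of about 1.3% in $K_{1c}$ and about 1% in $K_{2cc}$. This agrees with the ratio $|r|\alpha\simeq0.75$ required by Eq. (15).

The SM rate asymmetry in the same region is $-0.23\%$, against $-4.7\%$ for that benchmark [11]. More generally, $|{\rm Im}(\lambda_u/\lambda_t)|\simeq0.02$. If the difference of the up and charm loops is at most one unit of $C_9$, Eq. (18) limits the violation of the sum rules to about $0.01\sqrt{1+r^2}$ of the transverse rate. Near the charmonia it is better to measure phases relative to $\lambda_c$. This removes the dominant charm loop from $u$, at the cost of a known phase $0.019$ in the short distance coefficients [13].

Present $\Lambda_b$ data cannot test the sum rules. Scaling the errors of [6], a sample of $10^5$ events would measure the normalized asymmetries to $0.003$–$0.004$. Given the limits of [13], the high $s$ bin alone is then unlikely to suffice. The natural regions are those next to the charmonia, where the strong phases are large and Eq. (15) remains valid. With a polarized $\Lambda_b$ sample, the four T odd rules in Eq. (17) need no strong phase at all.

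## V. Conclusion

We have studied the $Z$ mediated FCNC in $\Lambda_b\to\Lambda(\to p\pi^-)l^+l^-$ for arbitrary form factors and nonlocal amplitudes. The CP asymmetries obey the two sum rules (15), which hold in any bin and for any lepton mass, up to the small term bounded in Eq. (18). They measure ${\rm Im}\,C_9/{\rm Im}\,C_{10}$ directly, and the $Z$ model fixes this ratio to $-(1-4\sin^2\theta_W)$.

These are the only linear relations for an unpolarized $\Lambda_b$, and a polarized one gives ten. Binned $B\to K^*l^+l^-$ data admit no such determination. We have also obtained the optimal transverse constraint on the weak phase, the sharp range of the rate and the exact shift of the forward backward zero. If CP violation is observed in this decay, the sum rules can establish or exclude $Z$-like lepton couplings as its origin without a calculation of the charm loop.
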